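\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Critical electromagnetic waves on cones]
{A short proof of the decay and Strichartz estimates\\
for critical electromagnetic waves on cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jia and Zhang proved localized decay estimates and global Strichartz
estimates for the wave equation with scaling-critical electromagnetic
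potentials on a product cone of dimension $n\geq3$, under a non-focusing
condition on the cross section. We give a short proof of both theorems in
their full range. Up to a negligible error, the Schr\"odinger kernel of the
cone is an integral of the half-wave group of the cross section against a
smooth, compactly supported function of time. Thus there is no diffractive
term, and no boundary term at time $\pi$, left to estimate. A single
oscillatory integral estimate bounds this kernel, and a subordination
formula without remainder transfers the bound to the wave equation.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{120mm}
{\small{\bf Key Words:} Decay estimates, Strichartz estimates, product
cones, electromagnetic potentials, Schl\"afli's integral, subordination}\\
{\small{\bf AMS Classification:} 42B37, 35L05, 35Q40.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction and main results}

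A magnetic potential of size $r^{-1}$ and an electric potential of size
$r^{-2}$ scale in the same way as the Laplacian, so they are not small
perturbations at any frequency. Jia and Zhang \cite{JZ} proved decay and
Strichartz estimates for the wave equation with such potentials on a large
class of cones, which includes $\R^n$ for $n\geq 3$. The purpose of this
paper is to prove their two main theorems by a much shorter argument.

\subsection{Background and motivation}

Separation of variables expresses the propagators of a cone through Bessel
functions whose order is an operator $\sqrt P$ on the cross section $Y$.
The proof in \cite{JZ} starts from the identity
\begin{equation}\label{eq:classical}
e^{-\frac{i\pi\nu}2}J_\nu(z)=\frac1\pi\int_0^\pi e^{-iz\cos s}\cos(\nu s)\,ds
-\frac{\sin\pi\nu}{\pi}\int_0^\infty e^{iz\cosh s-\nu s}\,ds
\end{equation}
with $\nu=\sqrt P$. The two terms describe geometric propagation and
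diffraction. Each needs a parametrix, and the two parametrices have to be
matched so that their boundary terms cancel. The resolvent and the spectral
measure are then constructed, and the wave kernel is estimated region by
region.

Three observations allow us to omit these steps.

\begin{enumerate}
\item If the time integral is cut off smoothly just outside $[0,\pi]$, the
rest is $O((z+\nu)^{-N})$ for every $N$ (Lemma~\ref{lem:schlafli}). This
scalar error can be summed over the spectrum of $P$ in absolute value. Only
$e^{-is\sqrt P}$ at bounded real times remains, and one dyadic sum handles
all geodesics and all distances (Lemma~\ref{lem:osc}).

\item A frequency-localized half-wave propagator is an exact superposition
of Schr\"odinger propagators, with a density that vanishes to high order at
time zero (Lemma~\ref{lem:sub}). There is no remainder and no additional
spectral cutoff, so the formula can be multiplied on both sides by an
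angular localizer. This removes the obstruction to subordination described
after Theorem~1.1 in \cite{JZ}.

\item Near the tip, where it may be unbounded, the wave kernel decays
rapidly in time. There the Strichartz estimates follow from Young's
inequality. Away from the tip the theorem of Keel and Tao applies unchanged.
\end{enumerate}

\subsection{The setup}

Let $(Y,h)$ be a closed Riemannian manifold of dimension $n-1\geq2$, and let
$X=(0,\infty)\times Y$ carry the metric $g=dr^2+r^2h$. We write
$x=(r_1,\hat x)$ and $y=(r_2,\hat y)$ for points of $X$. All kernels and
Lebesgue norms refer to the Riemannian measures. Given a smooth real
one-form $\A$ and a smooth real function $a$ on $Y$, set
\[
L_{\A,a}=-\Delta_h+2i\A\cdot\nabla_h+i\operatorname{div}_h\A+|\A|^2+a,
\qquad P=L_{\A,a}+\frac{(n-2)^2}4 .
\]
We assume throughout that $P$ is strictly positive, and denote its lowest
eigenvalue by $\nu_0^2$, with $\nu_0>0$. Let $\LL=\LL_{\A,a}$ be the
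Friedrichs extension from $C_c^\infty(X)$ of
\[
-\partial_r^2-\frac{n-1}r\partial_r+\frac{L_{\A,a}}{r^2},
\]
and put $\|f\|_{\dot H^s_{\A,a}}=\|\LL^{s/2}f\|_{L^2(X)}$. Finally, define
\[
\alpha=\nu_0-\frac{n-2}2,\qquad w(r)=\min\{r,1\}^\alpha,\qquad
p(\alpha)=\begin{cases}\infty,&\alpha\geq0,\\ n/|\alpha|,&\alpha<0.\end{cases}
\]

\subsection{Main results and the assumption on $Y$}

\begin{definition}\label{def:nf}
A compact set $E\subset Y$ is non-focusing if the differential of
$\exp_{\hat y}$ at $v\in T_{\hat y}Y$ is invertible whenever $\hat y\in E$,
$|v|\leq\pi$ and $\exp_{\hat y}v\in E$.
\end{definition}

Only the end points of a geodesic are constrained. The geodesic may be a
loop, and it may pass through conjugate points on its way.

The non-focusing condition (NFC) of \cite[Definition~1.1]{JZ} concerns the
Lagrangian of the half-wave group of $Y$, written out in \eqref{eq:lag}
below. It asks for $\epsilon>0$ and a neighborhood $\mathcal U$ of the
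diagonal such that the part of this Lagrangian with $0<s<\pi+\epsilon$,
taken modulo fiber dilations, consists locally over $\mathcal U$ of finitely
many sheets that project diffeomorphically into $Y\times Y$. This projection
is the map $(\hat y,v)\mapsto(\exp_{\hat y}v,\hat y)$, where $|v|=s$. Hence,
under NFC, every compact $E$ with $E\times E\subset\mathcal U$ is
non-focusing. In particular the localizers of \cite{JZ} satisfy
\begin{equation}\label{eq:partition}
1=\sum_{j=1}^{\mathsf F}Q_j,\qquad Q_j\in C^\infty(Y;\R),\qquad
\supp Q_j\ \text{is non-focusing}.
\end{equation}
This is the only consequence of NFC that we use.

\begin{theorem}[Localized decay estimates]\label{thm:decay}
Let $\varphi\in C_c^\infty(\R)$ be supported in $[\frac12,2]$. The following
estimates hold with constants independent of $k\in\Z$, $t\in\R$ and
$x,y\in X$.

$\bullet$ Fix $R\geq1$. If $\min\{2^kr_1,2^kr_2\}\leq R$, then
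\begin{equation}\label{est:near}
\big|\varphi(2^{-k}\sqrt\LL)e^{it\sqrt\LL}(x,y)\big|
\leq C\,2^{kn}(1+2^k|t|)^{-\frac{n-1}2}\,w(2^kr_1)\,w(2^kr_2).
\end{equation}

$\bullet$ Fix $Q\in C^\infty(Y;\R)$ with non-focusing support. If
$2^kr_1\geq1$ and $2^kr_2\geq1$, then
\begin{equation}\label{est:far}
\big|\big[Q\,\varphi(2^{-k}\sqrt\LL)e^{it\sqrt\LL}\,Q\big](x,y)\big|
\leq C\,2^{kn}(1+2^k|t|)^{-\frac{n-1}2}.
\end{equation}
\end{theorem}

\begin{remark}
Taking $Q=Q_j$ gives \cite[Theorem~1.1]{JZ}. The three cases listed in the
first part of that theorem are combined here in the factor
$w(2^kr_1)w(2^kr_2)$.
\end{remark}

\begin{definition}
For $s\in\R$, let $\Lambda_s$ consist of the pairs $(q,p)\in[2,\infty]^2$
with
\[
\frac2q\leq(n-1)\Big(\frac12-\frac1p\Big),\qquad (q,p,n)\neq(2,\infty,3),
\qquad s=n\Big(\frac12-\frac1p\Big)-\frac1q,
\]
and let $\Lambda_{s,\alpha}=\{(q,p)\in\Lambda_s:p<p(\alpha)\}$.
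\end{definition}

The second result is \cite[Theorem~1.2]{JZ}.

\begin{theorem}[Strichartz estimates]\label{thm:stri}
Suppose that $Y$ satisfies NFC, or just that a partition
\eqref{eq:partition} exists. Let $s\in\R$ and $(q,p)\in\Lambda_{s,\alpha}$.
Then the solution of $\partial_t^2u+\LL u=0$ with $u(0)=u_0$ and
$\partial_tu(0)=u_1$ satisfies
\begin{equation}\label{est:hom}
\|u\|_{L^q(\R;L^p(X))}\leq
C\big(\|u_0\|_{\dot H^s_{\A,a}}+\|u_1\|_{\dot H^{s-1}_{\A,a}}\big).
\end{equation}
If also $(\tilde q,\tilde p)\in\Lambda_{1-s,\alpha}$, then
\begin{equation}\label{est:inhom}
\Big\|\int_{\tau<t}\frac{\sin((t-\tau)\sqrt\LL)}{\sqrt\LL}F(\tau)\,d\tau
\Big\|_{L^q(\R;L^p(X))}\leq C\|F\|_{L^{\tilde q'}(\R;L^{\tilde p'}(X))}.
\end{equation}
The condition $p<p(\alpha)$ cannot be dropped. If $\alpha<0$, then
\eqref{est:hom} fails for every $(q,p)\in\Lambda_s$ with $p\geq p(\alpha)$.
If $\alpha\geq0$, it fails for $q=p=\infty$.
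\end{theorem}

\subsection{Literature review}

The functional calculus on cones goes back to Cheeger and Taylor \cite{CT}.
Strichartz estimates were proved for the inverse-square potential in
\cite{BPST}, for critical magnetic wave equations in the plane in
\cite{FZZ}, and for the wave equation on general cones without magnetic
potential in \cite{ZZ}. Ford \cite{Ford} obtained pointwise Schr\"odinger
estimates on flat two-dimensional cones.

The works closest to this one are \cite{JZ} and its predecessors
\cite{JZ1,JZ2}. The paper \cite{JZ1} treats cross sections with conjugate
radius greater than $\pi$, and \cite{JZ2} treats the magnetic Schr\"odinger
equation on $\R^n$ by means of angular localizers. From these papers we take
the localizers, the idea of inserting a parametrix on $Y$ into an integral
formula for $J_\nu$, and the two frequency scales that appear in
Lemma~\ref{lem:osc}. More recently, Jia and Zhang \cite{JZ3} used the
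Legendre structure of the spectral measure to obtain unlocalized estimates
that quantify the loss caused by conjugate points. That paper assumes
$\alpha\geq0$ and discusses magnetic potentials on $\R^n$ as an extension,
so its main results do not contain the theorems above. Nor do we recover
its results.

The smooth truncation of Schl\"afli's integral is due to Taira and Tamori
\cite[Lemma~A.7]{TT}. They prove it for a particular cutoff by deforming the
contour, and mention integration by parts as a possible alternative. They
use it to derive asymptotics of individual Bessel functions. Following their
strategy, Taira \cite{Taira} treated cones over round spheres by summing
against Gegenbauer polynomials. We instead substitute $\nu=\sqrt P$ in the
truncated integral itself, with a cutoff supported arbitrarily close to
$[0,\pi]$. Approximate subordination of the wave group to the Schr\"odinger
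group is due to M\"uller and Seeger \cite[Proposition~4.1]{MS}, and
subordination was used on cones in \cite{JZ1}. Lemma~\ref{lem:sub} is a
variant of their formula, in which an elementary moment correction takes the
place of the remainder.

We use no result of \cite{JZ,JZ1,JZ2,JZ3}. Besides classical facts on Bessel
functions and stationary phase, we quote the functional calculus on cones,
H\"ormander's description of the half-wave group of a closed manifold,
Blunck's multiplier theorem, the Keel--Tao theorem and the Christ--Kiselev
lemma. Each is stated where it is needed.

\subsection{The structure of this paper}

Section~\ref{sec:tools} puts the standard tools into the form we need.
Section~\ref{sec:schr} bounds the localized Schr\"odinger kernel.
Theorems~\ref{thm:decay} and~\ref{thm:stri} are proved in
Sections~\ref{sec:decay} and~\ref{sec:stri}, respectively. The appendix
contains an elementary bound for derivatives of Bessel functions.

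\section{Some spectral, microlocal and harmonic analysis tools}
\label{sec:tools}

\subsection{Spectral analysis of $\LL$}

Let $\{\psi_\ell\}_{\ell\geq0}$ be an orthonormal basis of $L^2(Y)$ with
$P\psi_\ell=\nu_\ell^2\psi_\ell$ and $0<\nu_0\leq\nu_1\leq\cdots$. By Weyl's
law and Sobolev embedding, there is an $M$ such that
\begin{equation}\label{eq:weyl}
\sum_\ell(1+\nu_\ell)^{-M}\|\psi_\ell\|_{L^\infty(Y)}^2<\infty .
\end{equation}
For $\nu\geq0$ and $r>0$ we have (see \cite{Watson})
\begin{equation}\label{eq:bessel}
|J_\nu(r)|\leq\min\Big\{1,\frac{(r/2)^\nu}{\Gamma(\nu+1)}\Big\},\qquad
rJ_\nu'(r)=\nu J_\nu(r)-rJ_{\nu+1}(r).
\end{equation}
Put $e_\nu(r)=r^{-\frac{n-2}2}J_\nu(r)$. The Hankel transform
$\mathcal H_\nu f(\lambda)=\int_0^\infty e_\nu(\lambda r)f(r)r^{n-1}dr$ is a
unitary involution of $L^2(r^{n-1}dr)$, and
\[
F(\sqrt\LL)\big(f\psi_\ell\big)
=\big(\mathcal H_{\nu_\ell}F\,\mathcal H_{\nu_\ell}f\big)\,\psi_\ell
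\]
for bounded Borel functions $F$; see \cite{CT} and
\cite[Chapter~8, \S8]{Taylor}. So the kernel of
$\varphi(\sqrt\LL)e^{it\sqrt\LL}$ is
\begin{equation}\label{eq:K}
\begin{split}
K(t,x,y)&=\sum_\ell K_{\nu_\ell}(t,r_1,r_2)\,
\psi_\ell(\hat x)\overline{\psi_\ell(\hat y)},\\
K_\nu(t,r_1,r_2)&=\int_0^\infty e^{it\lambda}\varphi(\lambda)\,
e_\nu(\lambda r_1)\,e_\nu(\lambda r_2)\,\lambda^{n-1}d\lambda .
\end{split}
\end{equation}
For the Schr\"odinger group the radial integral is evaluated by Weber's
formula \cite[\S13.31]{Watson}. For $\tau>0$ and $z=r_1r_2/(2\tau)$ the
result is
\begin{equation}\label{eq:S}
e^{-i\tau\LL}(x,y)=\frac{e^{i(r_1^2+r_2^2)/(4\tau)}}{i\,(2\tau)^{n/2}}
\sum_\ell e^{-\frac{i\pi\nu_\ell}2}e_{\nu_\ell}(z)\,
\psi_\ell(\hat x)\overline{\psi_\ell(\hat y)} .
\end{equation}
By \eqref{eq:weyl} and \eqref{eq:bessel}, both series converge locally
uniformly on $X\times X$, so the kernels are continuous.

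\subsection{The parametrix on $Y$}

Let $G^s$ be the unit speed geodesic flow on $T^*Y\setminus0$. Since
$\sqrt P$ is a classical elliptic pseudodifferential operator with principal
symbol $|\xi|_h$, the kernel of $e^{-is\sqrt P}$ is a Lagrangian
distribution of order $-\frac14$ on $\R\times Y\times Y$ associated with
\begin{equation}\label{eq:lag}
\mathscr L=\big\{(s,\hat x,\hat y;-|\eta|_h,\xi,-\eta):
(\hat x,\xi)=G^s(\hat y,\eta)\big\};
\end{equation}
see \cite[Theorem~29.1.1]{Hor}. If a non-degenerate phase function $\phi$
with $N$ frequency variables parametrizes $\mathscr L$ near a point, then
microlocally near that point the kernel equals $\int e^{i\phi}b\,d\theta$,
where $b$ is a symbol of order $\frac{n-1-N}2$
\cite[Proposition~25.1.5]{Hor}. We need the following consequence.

\begin{lemma}\label{lem:param}
Let $E$ be non-focusing. There is
$\chi\in C_c^\infty((-\frac\pi2,\frac{3\pi}2))$, equal to $1$ near
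$[0,\pi]$, with the following property. For $\hat x,\hat y\in E$, the
distribution $s\mapsto\chi(s)e^{-is\sqrt P}(\hat x,\hat y)$ is the sum of a
bounded function and finitely many oscillatory integrals
\[
\int_0^\infty e^{i\rho(\dd-s)}\,b(s,\rho)\,d\rho,\qquad \dd\in\R,
\]
where $b$ is smooth, is supported in $\supp\chi\times[1,\infty)$, and
satisfies
\begin{equation}\label{eq:symbol}
|\partial_s^j(\rho\partial_\rho)^mb(s,\rho)|\leq C_{j,m}B(\rho),\qquad
B(\rho)=\Big(\frac{\rho^2}{1+\rho|\dd|}\Big)^{\frac{n-2}2}.
\end{equation}
The number of terms and all bounds are uniform in $\hat x,\hat y\in E$.
\end{lemma}

\begin{proof}
It is enough to find such a representation near each point
$(s_0,\hat x_0,\hat y_0)$ of $[0,\pi]\times E\times E$. Indeed, finitely
many of these neighborhoods cover $[-\delta,\pi+\delta]\times E\times E$ for
some small $\delta>0$. We then take $\chi$ supported in
$(-\delta,\pi+\delta)$ and use a partition of unity. Bounded frequencies
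contribute smooth functions and can be removed from the amplitudes. We may
fix $(\hat x,\hat y)$ in the resulting identity, because the phases below
have nonzero $s$-derivative.

\emph{Case 1: $s_0>0$.} By Definition~\ref{def:nf} and the inverse function
theorem, the geodesics of length $s_0$ from $\hat y_0$ to $\hat x_0$ are
isolated, hence finite in number. Each extends to a smooth family of
geodesics from $\hat y$ to $\hat x$, of length $\dd(\hat x,\hat y)$. By
compactness of the unit sphere bundle, these families account for all of
$\mathscr L$ over a small neighborhood of $(s_0,\hat x_0,\hat y_0)$. The
first variation formula shows that the corresponding sheet of $\mathscr L$
is parametrized by $\rho(\dd(\hat x,\hat y)-s)$, $\rho>0$. Here $N=1$, so
the amplitude has order $\frac{n-2}2$. Since $\dd$ is bounded, this gives
\eqref{eq:symbol}.

\emph{Case 2: $s_0=0$.} The kernel is smooth near the point unless
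$\hat x_0=\hat y_0$. In that case regard $v=\exp_{\hat y}^{-1}\hat x$ as a
vector in $\R^{n-1}$ by means of a local orthonormal frame. The phase
$v\cdot\theta-s|\theta|$ is non-degenerate, with critical set
$v=s\theta/|\theta|$. On this set, for $s\neq0$, we have
$d_{\hat x,\hat y}(v\cdot\theta)
=(\operatorname{sgn}s)|\theta|\,d_{\hat x,\hat y}|v|$.
As $|v|$ is the distance from $\hat y$ to $\hat x$, the first variation
formula shows that the phase parametrizes $\mathscr L$; at $s=0$ this
follows by continuity. Now $N=n-1$, so the amplitude $b_0$ has order $0$.
Write $\theta=\rho\omega$. Stationary phase on $\mathbb S^{n-2}$ at the two
critical points $\pm v/|v|$ gives
\[
\int_{\mathbb S^{n-2}}e^{i\rho v\cdot\omega}
b_0(s,\hat x,\hat y,\rho\omega)\,d\omega=\sum_\pm e^{\pm i\rho|v|}b_\pm,
\qquad
|\partial_s^j(\rho\partial_\rho)^mb_\pm|\lesssim(1+\rho|v|)^{-\frac{n-2}2}.
\]
The bounds are uniform because each
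$\partial_s^j(\rho\partial_\rho)^mb_0(s,\hat x,\hat y,\rho\,\cdot)$ is
bounded in $C^\infty(\mathbb S^{n-2})$. After multiplication by the Jacobian
$\rho^{n-2}$ we obtain \eqref{eq:symbol} with $\dd=\pm|v|$.
\end{proof}

\subsection{The Littlewood--Paley inequality}

Fix $0\leq\beta\in C_c^\infty((\frac12,2))$ such that the functions
$\beta_k(\lambda)=\beta(2^{-k}\lambda)$, $k\in\Z$, sum to $1$ for
$\lambda>0$. The next proposition is used only to add up the frequencies in
Theorem~\ref{thm:stri}. Its hypothesis will follow from
Theorem~\ref{thm:decay}.

\begin{proposition}\label{prop:LP}
Let $2\leq p<p_2<\infty$, and suppose that
\begin{equation}\label{eq:bern}
\|\beta_k(\sqrt\LL)\|_{L^2\to L^{p_2}}\lesssim2^{kn(\frac12-\frac1{p_2})},
\qquad k\in\Z.
\end{equation}
Then every $f\in L^2(X)$ with compact spectral support in $(0,\infty)$
satisfies
\[
\|f\|_{L^p}\leq C\Big(\sum_k\|\beta_k(\sqrt\LL)f\|_{L^p}^2\Big)^{1/2}.
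\]
\end{proposition}

\begin{proof}
Let $d$ be the distance on the metric cone. Its balls $B_\rho(x)$ have
volume comparable to $\rho^n$. On such a space, Blunck's theorem
\cite[Theorem~1.1]{Blunck} (see also \cite{KU}) says the following. Suppose
that $2<p_1<\infty$ and that a self-adjoint operator $\LL\geq0$ satisfies
\begin{equation}\label{eq:GGE}
\|\one_{B_{\sqrt t}(x)}e^{-t\LL}\one_{B_{\sqrt t}(y)}\|_{L^{p_1'}\to L^{p_1}}
\leq Ct^{-n(\frac12-\frac1{p_1})}e^{-c\,d(x,y)^2/t}
\end{equation}
for all $x,y$ and $t>0$. Then, for $p_1'<p<p_1$, the operators $F(\LL)$ with
$F(0)=0$ and $\sup_{\lambda>0}|\lambda^mF^{(m)}(\lambda)|\leq1$,
$0\leq m\leq n$, are uniformly bounded on $L^p$.

We check \eqref{eq:GGE} for $p<p_1<p_2$. By dilation we may take $t=1$. From
\eqref{eq:bern},
\[
\|e^{-\LL/2}\|_{L^2\to L^{p_2}}\lesssim
\sum_k2^{kn(\frac12-\frac1{p_2})}e^{-4^k/8}<\infty,
\]
so $e^{-\LL}$ maps $L^{p_2'}$ to $L^{p_2}$. By interpolation, it remains to
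prove Gaussian decay on $L^2$, for which we follow Davies \cite{Davies}. Let
$\mathcal E$ be the quadratic form of $\LL$. Hardy's inequality gives
$\mathcal E(u)\geq\nu_0^2\|u/r\|_2^2$, and then
$\mathcal E(u)\sim\|\nabla u\|_2^2$. So the form domain is $H_0^1(X)$, which
is preserved by $e^{\pm\phi}$ for bounded real Lipschitz $\phi$. The product
rule gives
\[
\operatorname{Re}\mathcal E(u,e^{2\phi}u)
=\mathcal E(e^\phi u)-\big\||\nabla\phi|e^\phi u\big\|_2^2
\geq-\|\nabla\phi\|_\infty^2\|e^\phi u\|_2^2 .
\]
Gronwall's inequality yields
$\|e^\phi e^{-\LL}e^{-\phi}\|_{2\to2}\leq e^{\|\nabla\phi\|_\infty^2}$. With
$D=d(x,y)$ and $\phi=\frac D2\min\{d(\cdot,y),D\}$ we get
$\|\one_{B_1(x)}e^{-\LL}\one_{B_1(y)}\|_{2\to2}\leq e^{D-D^2/4}$. This
proves \eqref{eq:GGE}.

Now let $\varepsilon_k$ be independent random signs, and set
\[
T=\sum_k\varepsilon_k\beta_k(\sqrt\LL),\qquad
\tilde T=\sum_k\varepsilon_k(\beta_{k-1}+\beta_k+\beta_{k+1})(\sqrt\LL).
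\]
Then $f=\mathbb E\,\tilde TTf$, and $\tilde T$ is uniformly bounded on
$L^p$. Hence $\|f\|_p\lesssim\mathbb E\|Tf\|_p$, and the inequalities of
Khintchine and Minkowski finish the proof.
\end{proof}

\section{The kernel of the Schr\"odinger propagator}\label{sec:schr}

Let $\Pi$ be the orthogonal projection of $L^2(X)$ onto the angular modes
with $\nu_\ell\geq\frac{n-2}2$. It commutes with $\LL$ and removes only
finitely many modes. In this section we prove the following bound.

\begin{proposition}\label{prop:schr}
If $Q\in C^\infty(Y;\R)$ has non-focusing support, then
\[
\|Q\,e^{-i\tau\LL}\,\Pi\,Q\|_{L^1(X)\to L^\infty(X)}\leq C|\tau|^{-n/2},
\qquad\tau\neq0 .
\]
\end{proposition}

\subsection{The truncated Schl\"afli integral}

The next lemma replaces \eqref{eq:classical}; compare
\cite[Lemma~A.7]{TT}.

\begin{lemma}\label{lem:schlafli}
Let $\chi\in C_c^\infty((-\frac\pi2,\frac{3\pi}2))$ be equal to $1$ near
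$[0,\pi]$. For every $N$, uniformly in $\nu\geq0$ and $z\geq1$,
\begin{equation}\label{eq:schlafli}
e^{-\frac{i\pi\nu}2}J_\nu(z)=\frac1{2\pi}\int_\R\chi(s)\,e^{-iz\cos s}\,
e^{-is\nu}\,ds+O\big((z+\nu)^{-N}\big).
\end{equation}
\end{lemma}

\begin{proof}
Schl\"afli's formula \cite[\S6.2]{Watson} reads
\[
J_\nu(z)=\frac1{2\pi}\int_{-\pi}^\pi e^{i(z\sin\theta-\nu\theta)}d\theta
-\frac{\sin\pi\nu}\pi\int_0^\infty e^{-z\sinh u-\nu u}du .
\]
With $s=\theta+\frac\pi2$, it becomes
\[
e^{-\frac{i\pi\nu}2}J_\nu(z)=\frac1{2\pi}\int_{\mathcal C}e^{i\Phi(s)}ds,
\qquad\Phi(s)=-z\cos s-\nu s,
\]
where $\mathcal C$ is the polygonal path through $-\frac\pi2-i\infty$,
$-\frac\pi2$, $\frac{3\pi}2$ and $\frac{3\pi}2-i\infty$. At depth $u$ on
either vertical ray we have $\sin s=-\cosh u$ and $\cos s=-i\sinh u$. In
particular $|e^{i\Phi}|\leq1$ on $\mathcal C$.

Extend $\chi$ by zero to the rays. On the support of $1-\chi$ in
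$\mathcal C$, the function $\sin s$ is real and at most $-c<0$, and
$|\cos s|\leq C|\sin s|$. Since $\nu\geq0$, the two terms of
$\Phi'=z\sin s-\nu$ have the same sign there. Thus
\[
|\Phi'|=z|\sin s|+\nu\geq c(z+\nu),\qquad
|\Phi^{(m)}|\leq C|\Phi'|\quad(m\geq2).
\]
Integrate by parts $N+1$ times in $\int_{\mathcal C}(1-\chi)e^{i\Phi}ds$.
The corners produce no boundary terms, because near them the integrand is
the restriction of a holomorphic function. The new integrand is
$O(|\Phi'|^{-N-1})=O((z+\nu)^{-N}|\sin s|^{-1})$, and $|\sin s|^{-1}$ is
integrable on the support of $1-\chi$.
\end{proof}

\subsection{An oscillatory integral}

\begin{lemma}\label{lem:osc}
Let $\dd$ and $b$ be as in Lemma~\ref{lem:param}. For $z\geq1$,
\[
\Big|\int_0^\infty\!\!\int_\R e^{-iz\cos s}\,e^{i\rho(\dd-s)}\,b(s,\rho)\,
ds\,d\rho\Big|\leq Cz^{\frac{n-2}2},
\]
where $C$ depends only on $n$ and the constants in \eqref{eq:symbol}.
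\end{lemma}

\begin{proof}
The first derivative of $z\cos s$ is bounded by $z|s|$, and the higher ones
by $z$. Hence
\[
|\partial_s^Ne^{-iz\cos s}|\leq C_N(\sqrt z+z|s|)^N .
\]
Put $\mu=\sqrt z+z|\dd|$. For $\kappa=1,2,4,\dots$, let $I_\kappa$ be the
integral with the factor $\beta(\rho/\kappa)$ inserted. Integrate by parts
$N$ times in $s$, using $e^{-i\rho s}$. Then, where $\kappa|s-\dd|\geq1$,
integrate by parts $N+2$ times in $\rho$. This gives
\[
|I_\kappa|\lesssim\frac{B(\kappa)}{\kappa^N}\int_\R
\frac{(\sqrt z+z|s|)^N\,\kappa\,ds}{(1+\kappa|s-\dd|)^{N+2}}
\lesssim B(\kappa)\Big(\frac{\mu+z/\kappa}\kappa\Big)^N,
\]
because $\sqrt z+z|s|\leq(\mu+z/\kappa)(1+\kappa|s-\dd|)$.

For $\kappa\leq\mu$ take $N=0$, and use
$B(\kappa)\leq(\kappa/\mu)^{\frac{n-2}2}B(\mu)$. For $\kappa>\mu$ take
$N=n-1$, and use $z/\kappa\leq\mu$ and
$B(\kappa)\leq(\kappa/\mu)^{n-2}B(\mu)$. Since $n\geq3$,
\[
\sum_\kappa|I_\kappa|\lesssim B(\mu)\Big(\sum_{\kappa\leq\mu}
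\Big(\frac\kappa\mu\Big)^{\frac{n-2}2}+\sum_{\kappa>\mu}\frac\mu\kappa\Big)
\lesssim B(\mu).
\]
Finally $\mu^2\leq2z+2z^2\dd^2\leq2z(1+\mu|\dd|)$, which says that
$B(\mu)\leq(2z)^{\frac{n-2}2}$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:schr}}

By taking adjoints we may assume $\tau>0$. In view of \eqref{eq:S}, we must
show that
\begin{equation}\label{eq:angular}
\Big|\sum_{\nu_\ell\geq\frac{n-2}2}e^{-\frac{i\pi\nu_\ell}2}J_{\nu_\ell}(z)\,
\psi_\ell(\hat x)\overline{\psi_\ell(\hat y)}\Big|\leq Cz^{\frac{n-2}2},
\qquad z>0,\quad\hat x,\hat y\in\supp Q .
\end{equation}
For $z\leq1$, every term has
$|J_{\nu_\ell}(z)|\leq z^{\frac{n-2}2}/\Gamma(\nu_\ell+1)$, so
\eqref{eq:angular} follows from \eqref{eq:weyl}.

For $z\geq1$ we may restore the finitely many missing modes, since each is
$O(1)$. Take $\chi$ from Lemma~\ref{lem:param} with $E=\supp Q$. By
Lemma~\ref{lem:schlafli} and \eqref{eq:weyl}, the full sum equals
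\[
\frac1{2\pi}\int_\R e^{-iz\cos s}\,\chi(s)\,e^{-is\sqrt P}(\hat x,\hat y)\,ds
+O(1).
\]
The bounded function in Lemma~\ref{lem:param} contributes $O(1)$. Each of
the other terms contributes $O(z^{\frac{n-2}2})$ by Lemma~\ref{lem:osc}.
\qed

\section{The decay estimates}\label{sec:decay}

In this section we prove Theorem~\ref{thm:decay}. The kernel of
$\varphi(2^{-k}\sqrt\LL)e^{it\sqrt\LL}$ is $2^{kn}K(2^kt,2^kx,2^ky)$, where
$2^kx=(2^kr_1,\hat x)$. So we may assume $k=0$.

\subsection{The proof of \eqref{est:near}}

Integrate by parts $N$ times in the integral $K_\nu$ of \eqref{eq:K}, or not
at all if $|t|\leq1$, and apply Lemma~\ref{lem:bessel}. Since
$(1+r_1)(1+r_2)\geq1+r_1+r_2$, we obtain for $\nu\geq\nu_0$ and all
$r_1,r_2>0$
\begin{equation}\label{eq:mode}
|K_\nu(t,r_1,r_2)|\leq C_N(1+\nu)^{N+2}\,w(r_1)w(r_2)\,
\frac{(1+r_1+r_2)^{N-\frac{n-1}2}}{(1+|t|)^N}.
\end{equation}
If $\min\{r_1,r_2\}\leq R$, the same lemma provides an extra factor
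$C_{N,R}R^\nu/\Gamma(\nu+1)$. Taking geometric means extends both statements
to all real $N\geq0$. The extra factor lets us sum over the modes by
\eqref{eq:weyl}, and so
\begin{equation}\label{eq:nearN}
|K(t,x,y)|\leq C_{N,R}\,w(r_1)w(r_2)\,
\frac{(1+r_1+r_2)^{N-\frac{n-1}2}}{(1+|t|)^N}
\qquad\text{if }\min\{r_1,r_2\}\leq R .
\end{equation}
The choice $N=\frac{n-1}2$ gives \eqref{est:near}. \qed

\subsection{A subordination formula without remainder}

\begin{lemma}\label{lem:sub}
For each $t\in\R$ there is a Schwartz function $\gamma_t$ such that
\begin{equation}\label{eq:sub}
\varphi(\lambda)e^{it\lambda}=\int_\R\gamma_t(\tau)e^{-i\tau\lambda^2}d\tau
\quad(\lambda\geq0),\qquad
\int_\R\frac{|\gamma_t(\tau)|}{|\tau|^{n/2}}\,d\tau
\leq C(1+|t|)^{-\frac{n-1}2}.
\end{equation}
\end{lemma}

\begin{proof}
By Fourier inversion in the variable $\lambda^2$, the identity in
\eqref{eq:sub} holds with $\gamma_t$ replaced by
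\[
\gamma_t^0(\tau)=\frac1\pi\int_0^\infty e^{i(t\lambda+\tau\lambda^2)}
\varphi(\lambda)\,\lambda\,d\lambda .
\]
Let $S_t=\{\tau:|t|/8\leq|\tau|\leq2|t|\}$ if $|t|\geq8$, and
$S_t=\emptyset$ otherwise. On $S_t$, van der Corput's lemma
\cite[Chapter~VIII, \S1.2]{Stein} gives $|\gamma_t^0|\lesssim|t|^{-1/2}$.
Outside $S_t$, integration by parts gives, for all $m$ and $N$,
\begin{equation}\label{eq:nonstat}
|\partial_\tau^m\gamma_t^0(\tau)|\leq C_{m,N}(1+|t|+|\tau|)^{-N}.
\end{equation}
Hence $\gamma_t^0$ satisfies the required integral bound on $|\tau|\geq1$.

To deal with $|\tau|<1$, we use the fact that $\lambda^2$ is never negative.
The monomials are linearly independent on $(-2,-1)$, so we can fix
$\zeta_0,\dots,\zeta_{n-1}\in C_c^\infty((-2,-1))$ such that the functions
$\eta_m(\tau)=\int e^{i\tau\sigma}\zeta_m(\sigma)\,d\sigma$ satisfy
$\eta_m^{(j)}(0)=\delta_{jm}$ for $0\leq j,m<n$. Define
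\[
\gamma_t=\gamma_t^0-\sum_{m<n}(\partial_\tau^m\gamma_t^0)(0)\,\eta_m .
\]
The identity in \eqref{eq:sub} is unaffected, since
$\int\eta_m(\tau)e^{-i\tau\lambda^2}d\tau=2\pi\zeta_m(\lambda^2)=0$. By
\eqref{eq:nonstat} the coefficients in the sum are $O((1+|t|)^{-N})$, so the
bound on $|\tau|\geq1$ persists. Moreover $\gamma_t$ vanishes to order $n$
at $0$. Taylor's formula and \eqref{eq:nonstat} therefore give
$|\gamma_t(\tau)|\lesssim|\tau|^n(1+|t|)^{-N}$ for $|\tau|<1$.
\end{proof}

\subsection{The proof of \eqref{est:far}}

By Lemma~\ref{lem:sub} and the spectral theorem,
\[
Q\,\varphi(\sqrt\LL)e^{it\sqrt\LL}\,\Pi\,Q
=\int_\R\gamma_t(\tau)\,Q\,e^{-i\tau\LL}\,\Pi\,Q\,d\tau .
\]
By Proposition~\ref{prop:schr} and \eqref{eq:sub}, the $L^1\to L^\infty$
norm of this operator is $O((1+|t|)^{-\frac{n-1}2})$. Its kernel is
continuous, so it obeys this bound at every point. When $r_1,r_2\geq1$, each
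of the finitely many modes removed by $\Pi$ obeys the same bound, by
\eqref{eq:mode} with $N=\frac{n-1}2$. This completes the proof of
Theorem~\ref{thm:decay}. \qed

\section{The Strichartz estimates}\label{sec:stri}

In this section we prove Theorem~\ref{thm:stri}.

\subsection{Estimates at a single frequency}

We use the following form of the Keel--Tao theorem \cite[Theorem~1.2]{KT}.
Suppose that $\sigma>0$ and
\[
\|V(t)\|_{L^2\to L^2}\lesssim1,\qquad
\|V(t)V(t')^*\|_{L^1\to L^\infty}\lesssim(1+|t-t'|)^{-\sigma}.
\]
Then $\|V(t)f\|_{L^q_tL^p_x}\lesssim\|f\|_2$ whenever $q,p\geq2$,
$\frac1q+\frac\sigma p\leq\frac\sigma2$ and
$(q,p,\sigma)\neq(2,\infty,1)$.

\begin{proposition}\label{prop:freq}
Assume \eqref{eq:partition}. For $(q,p)\in\Lambda_{s,\alpha}$ and $k\in\Z$,
\[
\|\beta_k(\sqrt\LL)e^{it\sqrt\LL}f\|_{L^q(\R;L^p(X))}
\leq C\,2^{ks}\|f\|_{L^2(X)} .
\]
\end{proposition}

\begin{proof}
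By scaling we may take $k=0$. Put $U(t)=\beta(\sqrt\LL)e^{it\sqrt\LL}$, so
that $U(t)U(t')^*$ has kernel $K(t-t',x,y)$ with $\varphi=\beta^2$. Split
\[
U(t)=V(t)+\sum_{j=1}^{\mathsf F}\one_{\{r>1\}}Q_jU(t),\qquad
V(t)=\one_{\{r\leq1\}}U(t).
\]
By \eqref{est:far}, the Keel--Tao theorem with $\sigma=\frac{n-1}2$ applies
to each term of the sum. For $V$, the bound \eqref{eq:nearN} with $N=2$ and
H\"older's inequality give
\[
\|V(t)V(t')^*\|_{L^{p'}\to L^p}\lesssim
\|r^\alpha\|_{L^p(\{r\leq1\})}^2\,(1+|t-t'|)^{-2}.
\]
The norm of $r^\alpha$ is finite because $p<p(\alpha)$. Since
$(1+|t|)^{-2}\in L^{q/2}(\R)$, Young's inequality shows that $VV^*$ maps
$L^{q'}_tL^{p'}_x$ to $L^q_tL^p_x$. Hence $V$ maps $L^2$ to $L^q_tL^p_x$.
\end{proof}

\subsection{The proof of the homogeneous estimates \eqref{est:hom}}

The case $q=\infty$ of Proposition~\ref{prop:freq}, with Fatou's lemma as
$t\to0$, gives \eqref{eq:bern} for all $2\leq p_2<p(\alpha)$. So
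Proposition~\ref{prop:LP} applies whenever $2\leq p<p(\alpha)$. Let $f$ have
compact spectral support in $(0,\infty)$. As $q\geq2$, Minkowski's
inequality and Proposition~\ref{prop:freq} give
\[
\|e^{\pm it\sqrt\LL}f\|_{L^q_tL^p_x}^2
\lesssim\sum_k\|\beta_k(\sqrt\LL)e^{\pm it\sqrt\LL}f\|_{L^q_tL^p_x}^2
\lesssim\sum_k4^{ks}\|\one_{[2^{k-1},2^{k+1}]}(\sqrt\LL)f\|_2^2 .
\]
The last sum is comparable to $\|\LL^{s/2}f\|_2^2$. By density,
$T_s^\pm=e^{\pm it\sqrt\LL}\LL^{-s/2}$ is bounded from $L^2$ to
$L^q_tL^p_x$. Since $u=\cos(t\sqrt\LL)u_0+\LL^{-1/2}\sin(t\sqrt\LL)u_1$,
this proves \eqref{est:hom}.

\subsection{The proof of the inhomogeneous estimates \eqref{est:inhom}}

Here we follow the usual argument, as in \cite{JZ}. The operators
\[
T_s^\pm(T_{1-s}^\pm)^*F
=\int_\R e^{\pm i(t-\tau)\sqrt\LL}\LL^{-1/2}F(\tau)\,d\tau
\]
map $L^{\tilde q'}_tL^{\tilde p'}_x$ to $L^q_tL^p_x$. The Christ--Kiselev
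lemma \cite{CK} states that, if $\tilde q'<q$, restricting such an integral
to $\tau<t$ increases its norm by at most a factor depending on $q$ and
$\tilde q$. (To work with a kernel that is bounded from $L^{\tilde p'}$ to
$L^p$, insert $\sum_{|k|\leq m}\beta_k(\sqrt\LL)$, use \eqref{eq:bern}, and
let $m\to\infty$ at the end.)

The condition $\tilde q'<q$ fails only if $q=\tilde q=2$. But $q=2$ forces
$s\geq\frac n{n-1}-\frac12>\frac12$, and in the same way $\tilde q=2$ forces
$1-s>\frac12$. So this case does not occur, and \eqref{est:inhom} follows.

\subsection{Optimality of the condition $p<p(\alpha)$}

Let $\alpha<0$. As in \cite{JZ}, we test the lowest mode. Take $u_1=0$ and
$u_0=(\mathcal H_{\nu_0}\beta)\,\psi_0$, which lies in every
$\dot H^s_{\A,a}$. Then
\[
u(t,r,\hat x)=\psi_0(\hat x)\int_{1/2}^2\cos(t\lambda)\,
e_{\nu_0}(\lambda r)\,\beta(\lambda)\,\lambda^{n-1}d\lambda .
\]
For $|t|\leq\frac12$ and small $r$ we have $\cos(t\lambda)\geq\cos1$ and
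$e_{\nu_0}(\lambda r)\geq cr^\alpha$. Thus
$|u|\geq c\,r^\alpha|\psi_0(\hat x)|$ near the tip, and
$u(t)\notin L^p(X)$ for any $p\geq n/|\alpha|$ and $|t|\leq\frac12$.

Let $\alpha\geq0$. For smooth $f$ supported in a fixed small coordinate
ball, interpolation between integer powers of $\LL$ gives
$\|\LL^{n/4}f\|_2\lesssim\|f\|_{H^{n/2}}$. So \eqref{est:hom} with
$q=p=\infty$ would imply $\|f\|_\infty\lesssim\|f\|_{H^{n/2}}$ for such $f$,
which is false. The proof of Theorem~\ref{thm:stri} is complete. \qed

\appendix

\section{About the Bessel function}

\begin{lemma}\label{lem:bessel}
For $\nu\geq\nu_0$, $\lambda\in[\frac12,2]$, $r>0$ and every integer
$m\geq0$,
\begin{equation}\label{eq:deriv}
|\partial_\lambda^m[e_\nu(\lambda r)]|
\leq C_m(1+\nu)^{m+1}\,w(r)\,(1+r)^{m-\frac{n-1}2}.
\end{equation}
If $R\geq1$ and $r\leq R$, the right side may be multiplied by
$C_{m,R}R^\nu/\Gamma(\nu+1)$.
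\end{lemma}

\begin{proof}
By the recurrence in \eqref{eq:bessel},
$\partial_\lambda^m[e_\nu(\lambda r)]$ is a linear combination of the terms
\[
(\lambda r)^{j-\frac{n-2}2}J_{\nu+j}(\lambda r),\qquad0\leq j\leq m,
\]
with coefficients of size $O((1+\nu)^m)$. For $r\leq R$, the bound in
\eqref{eq:bessel} shows that each term is at most
\[
C_{m,R}\,\frac{r^{\nu-\frac{n-2}2}}{\Gamma(\nu+1)}
\leq C_{m,R}\,r^\alpha\frac{R^\nu}{\Gamma(\nu+1)} .
\]
This proves the last assertion. With $R=1$ it also proves \eqref{eq:deriv}
for $r\leq1$.

For $r\geq1$ it suffices to show that
$|J_\nu(z)|\leq C(1+\nu)^{1/2}z^{-1/2}$ for all $\nu\geq0$ and $z>0$. If
$z\leq2(1+\nu)$, this follows from $|J_\nu|\leq1$. Otherwise we use
\eqref{eq:schlafli} with any fixed $\chi$. Its phase
$\Phi=-z\cos s-\nu s$ satisfies $|\Phi'|\geq z/4$ where
$|\sin s|\geq\frac34$, and $|\Phi''|\geq z/2$ elsewhere. Van der Corput's
lemma, applied on a bounded number of intervals on which $\Phi'$ is
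monotone, gives $|J_\nu(z)|\leq Cz^{-1/2}$.
\end{proof}

\end{document}
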